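\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{exm}{Example}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\square$\medskip}

\title{Long Cycle Factorizations: Jack Positivity for Arbitrary Cycle Types in Low Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Jack polynomials deform the number of factorizations of a long cycle with given cycle types into a polynomial in a parameter $b$. The $b$-conjecture of Goulden and Jackson predicts that its coefficients are non-negative and count maps on all surfaces. We prove this prediction, for any number of factors and arbitrary cycle types, when the Euler genus is at most four. This falls well short of the conjecture, which remains open for the long cycle in higher genus. The proof adapts a method of Do\l\k{e}ga and Thibon.

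\section{Introduction}

Fix $r\geq 2$ and a tuple $\bla=(\la^1,\ldots,\la^r)$ of partitions of $n$. Let $k^n_{\bla}$ be the number of ways to write the cycle $(12\ldots n)$ as a product $\sigma_1\cdots\sigma_r$ with $\sigma_i$ of cycle type $\la^i$. The \emph{Euler genus} of $\bla$ is
$$\gamma=\sum_{i=1}^r\big(n-\ell(\la^i)\big)-(n-1).$$

Let $J_\kappa$ be the integral Jack function of parameter $\alpha=1+b$, and let $j_\kappa$ be its squared norm \cite[VI.10]{Mac}. Given independent families of power sums $q,p^1,\ldots,p^r$, define $h_{\rho;\bla}(\alpha)$ by
\begin{align}
\label{eqdef}
\alpha\, t\frac{\partial}{\partial t}\log\sum_{\kappa}\frac{t^{|\kappa|}}{j_\kappa}J_\kappa(q)\prod_{i=1}^r J_\kappa(p^i)
=\sum_{n\geq1}t^n\sum_{\rho,\bla}h_{\rho;\bla}(\alpha)\,q_\rho\prod_{i=1}^r p^i_{\la^i}.
\end{align}
We study $k_{\bla}(\alpha)=h_{(n);\bla}(\alpha)$, which satisfies $k_{\bla}(1)=k^n_{\bla}$. Two more integers enter the result:
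\begin{itemize}
\item $N_{\bla}$ is the number of tuples $(\sigma_1,\ldots,\sigma_r)$ of types $\bla$ that generate a transitive subgroup of $S_n$, with no condition on their product, divided by $(n-1)!$;
\item $K_{\bla}$ is the number of rooted cacti of type $\bla$ on all surfaces, orientable or not (Section \ref{secing}).
\end{itemize}

\begin{thm}[Main result]
\label{thmmain}
For every $r\geq2$ and every $\bla$ with $0\leq\gamma\leq4$,
$$k_{\bla}(\alpha)=\begin{cases}
N_{\bla}\,b^\gamma & \text{if }\gamma=0,1,\\[1mm]
N_{\bla}\,b^2+k^n_{\bla}\,\alpha & \text{if }\gamma=2,\\[1mm]
N_{\bla}\,b^3+\frac12\big(K_{\bla}-N_{\bla}\big)\,b\alpha & \text{if }\gamma=3,\\[1mm]
N_{\bla}\,b^4+\frac12\big(K_{\bla}-N_{\bla}-4k^n_{\bla}\big)\,b^2\alpha+k^n_{\bla}\,\alpha^2 & \text{if }\gamma=4.
\end{cases}$$
All the coefficients displayed are non-negative integers.
\end{thm}

The proof is constructive and gives the combinatorial form of the conjecture in the same range.

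\begin{thm}[Corollary]
\label{thmcor}
For $0\leq\gamma\leq4$ there is an explicit statistic $\eta$ on the rooted cacti $C$ of type $\bla$, with values in the non-negative integers and vanishing exactly on the orientable ones, such that
$$k_{\bla}(1+b)=\sum_C b^{\eta(C)}.$$
\end{thm}

\subsection{Background}

The undeformed numbers are well understood. Jackson \cite{J} computed their generating series by numbers of cycles, Poulalhon and Schaeffer \cite{PS} gave a positive formula for arbitrary types, and Vassilieva \cite{V} treated any number of factors by a bijection on cacti.

Goulden and Jackson \cite{GJ} introduced (\ref{eqdef}) for $r=2$ and conjectured that $h_{\rho;\bla}\in\mathbb N[b]$. Ben Dali \cite{BD} extended the conjecture to every $r$. Mozgovoy \cite{Mz} recently proposed the stronger form of positivity in $b$ and $\alpha$ separately, which is the form obtained in Theorem \ref{thmmain}.

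For the long cycle with $r=2$, Kanunnikov and Vassilieva \cite{KV} settled the case where one factor is also a long cycle, and Do\l\k{e}ga \cite{D} settled $\gamma\leq4$. Chapuy and Do\l\k{e}ga \cite{CD} then proved positivity in every genus when two partitions are prescribed and only the lengths of the others are recorded. This covers $k_{\bla}$ for $r=2$, but not three or more factors of arbitrary types. Theorem \ref{thmmain} places no restriction on the types or on their number.

The ingredients are not new. Recovering the polynomial from its leading coefficient and its values at $b=0$ and $b=1$ is the strategy of \cite{D}. The leading coefficient was found in \cite{D} for $r=2$ and in \cite[Theorem 6.9]{BD} in general. Counting diagonal perturbations of an alternating matrix over $\mathbb F_2$ is the device used by Thibon \cite{T}, in Euler genus at most four, for three partitions one of which is a hook. Our contribution is to observe that these arguments apply to constellations with any number of colors, and to extract a statistic from them.

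Section \ref{secing} introduces the objects. Sections \ref{secbij} and \ref{secproof} describe and prove the bijection. Section \ref{secmain} proves the theorems and explains where the method stops.

\section{Constellations, cacti and twisted constellations}
\label{secing}

\subsection{Constellations and cacti}

A map is a connected graph cellularly embedded in a closed surface, orientable or not. The following model is due to \cite{CD}.

\begin{defn}
A \emph{constellation} is a map whose vertices are colored $1,\ldots,r$, such that every edge joins two consecutive colors and, around each vertex of color $i$ with $1<i<r$, the edges lead alternately to colors $i-1$ and $i+1$. It is \emph{rooted} by the choice of an oriented corner of color $1$. A \emph{cactus} is a constellation with a single face.
\end{defn}

The \emph{size} $n$ is the number of corners of color $1$. A constellation has \emph{type} $\bla$ if $\la^1$ and $\la^r$ list the degrees of the vertices of colors $1$ and $r$, and $\la^i$ lists the half-degrees of the vertices of color $i$ for $1<i<r$. Its \emph{face type} lists the numbers of corners of color $1$ in the faces. All constellations below are rooted.

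A constellation of type $\bla$ has $(r-1)n$ edges and $\sum_i\ell(\la^i)$ vertices. Any spanning tree therefore omits exactly $\gamma$ edges.

We use two known results.

\begin{prop}[{\cite[Theorem 1.1]{BD}}]
\label{propcount}
The number of orientable constellations of type $\bla$ and face type $\rho$ is $h_{\rho;\bla}(1)$. The number of all such constellations is $h_{\rho;\bla}(2)$. In particular $k_{\bla}(2)=K_{\bla}$.
\end{prop}

\begin{prop}[\cite{DF} for $r=2$; {\cite[Theorems 2.6 and 3.9]{Mz}} in general]
\label{proppoly}
Every $h_{\rho;\bla}(\alpha)$ is a polynomial in $\alpha$.
\end{prop}

\subsection{Shape of the deformed numbers}

\begin{lem}
\label{lemshape}
Let $\gamma\geq0$. There are rational numbers $a_j$ such that
$$k_{\bla}(\alpha)=\sum_{0\leq j\leq\gamma/2}a_j\,b^{\gamma-2j}\alpha^j.$$
Moreover $a_0=N_{\bla}$, and $N_{\bla}$ is the number of orientable constellations of type $\bla$ with any number of faces.
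\end{lem}

\begin{proof}
Write $J_\kappa=\sum_\mu\theta_\mu(\kappa;\alpha)p_\mu$. Jack duality \cite[VI.10]{Mac} gives, for $\kappa\vdash n$,
$$\theta_\mu(\kappa';1/\alpha)=(-\alpha)^{\ell(\mu)-n}\,\theta_\mu(\kappa;\alpha),\qquad j_{\kappa'}(1/\alpha)=\alpha^{-2n}j_\kappa(\alpha).$$
The exponents are additive under products of monomials, so this symmetry passes to the logarithm in (\ref{eqdef}). We obtain
\begin{align}
\label{eqdual}
h_{\rho;\bla}(\alpha)=(-\alpha)^{\gamma+1-\ell(\rho)}\,h_{\rho;\bla}(1/\alpha).
\end{align}
By Proposition \ref{proppoly}, $h_{\rho;\bla}$ has degree at most $\gamma+1-\ell(\rho)$.

For $\rho=(n)$, the polynomials satisfying (\ref{eqdual}) form a space of dimension $\lfloor\gamma/2\rfloor+1$. The polynomials $b^{\gamma-2j}\alpha^j$ lie in this space and have distinct degrees, so they form a basis. This proves the first claim.

Now set $q_m=1$ for all $m$. Then $J_\kappa(q)=0$ unless $\kappa$ is a single row, and by \cite{S}
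$$\frac{J_{(n)}(q)}{j_{(n)}}=\frac1{\alpha^n n!},\qquad J_{(n)}=\sum_{\sigma\in S_n}\alpha^{n-\ell(\sigma)}p_{\mathrm{type}(\sigma)},$$
where $\ell(\sigma)$ is the number of cycles of $\sigma$. The sum over $\kappa$ in (\ref{eqdef}) becomes the exponential generating series of all $r$-tuples of permutations, with a weight that is multiplicative over orbits. Its logarithm counts transitive tuples, whence
$$\sum_{\rho\vdash n}h_{\rho;\bla}(\alpha)=N_{\bla}\,\alpha^\gamma.$$
Only $\rho=(n)$ contributes in degree $\gamma$, so $a_0=N_{\bla}$. Setting $\alpha=1$ and applying Proposition \ref{propcount} gives the last claim.
\end{proof}

\subsection{Twisted constellations}

Recall the usual encoding of a map. One chooses a local orientation at each vertex, records the resulting cyclic order of its half-edges, and calls an edge \emph{twisted} if the orientations at its ends disagree along it. Changing the orientation of a vertex reverses its cyclic order and changes the status of its non-loop edges. The map is orientable if and only if some choice of orientations has no twisted edge.

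\begin{defn}[Exploration]
Orient the root vertex as the root corner, and put it in a queue. When a vertex leaves the queue, scan its half-edges in cyclic order, starting after the root corner or after the edge through which it was discovered. Whenever an edge leads to a new vertex, retain that edge, orient the new vertex so that the edge is untwisted, and put the vertex in the queue.
\end{defn}

The exploration of a constellation $C$ orients every vertex. The retained edges form a spanning tree $T(C)$ of untwisted edges. The other $\gamma$ edges are numbered $1,\ldots,\gamma$ in the order in which they are first scanned.

\begin{defn}
A \emph{twisted constellation} of type $\bla$ is a pair $(M,S)$, where $M$ is an orientable constellation of type $\bla$ and $S$ is a set of edges of $M$ outside $T(M)$.
\end{defn}

\section{Bijection between constellations and twisted constellations}
\label{secbij}

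Let $C$ be a constellation of type $\bla$. Explore it, and let $S$ be the set of edges that are twisted for the resulting orientations. Let $M$ be the rooted map with the same graph and the same cyclic orders, but with no twisted edge.

The conditions defining a constellation and its type involve only the colors and the cyclic orders. Hence $M$ is an orientable constellation of type $\bla$. We set $\Phi(C)=(M,S)$.

\begin{prop}
\label{propbij}
The mapping $\Phi$ is a bijection from constellations of type $\bla$ to twisted constellations of type $\bla$. The constellation $C$ is orientable if and only if $S$ is empty.
\end{prop}

To read the faces of $C$ on $(M,S)$, contract $T(M)$ in $M$. This leaves one vertex with $\gamma$ loops. Let $A_M$ be the $\gamma\times\gamma$ matrix over $\mathbb F_2$ whose entry $(e,f)$ is $1$ exactly when $e\neq f$ and the ends of $e$ and $f$ alternate around this vertex. It is an alternating matrix. Let $D_S$ be the diagonal matrix with ones at the elements of $S$.

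Contracting an untwisted non-loop edge does not change the number of faces. For a one-vertex map, that number is one plus the corank over $\mathbb F_2$ of the matrix recording alternating pairs off the diagonal and twisted loops on the diagonal \cite{Mo}. Therefore
\begin{align}
\label{eqface}
\Phi^{-1}(M,S)\text{ is a cactus}\iff\det(A_M+D_S)=1.
\end{align}

\section{Proof of the bijection}
\label{secproof}

\subsection{Injectivity}

The explorations of $C$ and $M$ start at the same corner. By induction on the number of steps, they see the same cyclic orders and retain the same edges, since those edges are untwisted in both maps. Thus $T(M)=T(C)$, and $S$ avoids $T(M)$.

The pair $(M,S)$ records the root, the cyclic orders and the twisted edges of $C$. It therefore determines $C$.

\subsection{Surjectivity}

Given $(M,S)$, twist the edges of $S$ in $M$. The result is a constellation $C$ of type $\bla$. No edge of $T(M)$ has been twisted, so the same induction shows that the exploration of $C$ recovers $T(M)$ and the local orientations of $M$. Hence $\Phi(C)=(M,S)$.

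Finally, if $S$ is empty then $C=M$ is orientable. If $e\in S$, the cycle formed by $e$ and $T(M)$ contains exactly one twisted edge, so $C$ is not orientable. This proves Proposition \ref{propbij}.

\section{Positivity and the limits of the method}
\label{secmain}

\subsection{Proof of the theorems}

For an orientable constellation $M$ of type $\bla$, let $\nu(M)$ be the number of sets $S$ with $\det(A_M+D_S)=1$. Let $\eps(M)$ be $1$ if $A_M$ is invertible and $0$ otherwise; the empty matrix is invertible. Lemma \ref{lemshape}, Proposition \ref{propbij} and (\ref{eqface}) give
\begin{align}
\label{eqsums}
\sum_M1=N_{\bla},\qquad\sum_M\eps(M)=k^n_{\bla},\qquad\sum_M\nu(M)=K_{\bla}.
\end{align}

\begin{lem}
\label{lemnu}
The number $\nu(M)$ is odd. If $\eps(M)=1$, then $\gamma$ is even and $\nu(M)\geq\gamma+1$.
\end{lem}

\begin{proof}
Let $A_M^U$ be the matrix obtained by deleting the rows and columns indexed by $U$. Expanding along the diagonal,
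$$\det(A_M+D_S)=\sum_{U\subseteq S}\det A_M^U.$$
Sum this over all $S$. Each $U$ occurs $2^{\gamma-|U|}$ times, so only the full set survives modulo $2$, and it contributes $1$. Hence $\nu(M)$ is odd.

An alternating matrix of odd size is singular. So if $A_M$ is invertible, then $\gamma$ is even and $\det A_M^{\{e\}}=0$ for every $e$. It follows that the empty set and all $\gamma$ singletons satisfy $\det(A_M+D_S)=1$.
\end{proof}

For $\gamma\leq4$ attach to $M$ the polynomial
$$W_M=\begin{cases}
b^\gamma & \text{if }\gamma=0,1,\\
b^2+\eps(M)\,\alpha & \text{if }\gamma=2,\\
b^3+\frac12\big(\nu(M)-1\big)\,b\alpha & \text{if }\gamma=3,\\
b^4+\frac12\big(\nu(M)-1-4\eps(M)\big)\,b^2\alpha+\eps(M)\,\alpha^2 & \text{if }\gamma=4.
\end{cases}$$
By Lemma \ref{lemnu} its coefficients are non-negative integers. It takes the value $\eps(M)$ at $b=0$ and the value $\nu(M)$ at $b=1$. The second assertion is immediate for $\gamma=3,4$. For $\gamma\leq1$ it holds because $\nu(M)=1$. For $\gamma=2$ it holds because $\det(A_M+D_S)=s_1s_2+\eps(M)$, where $s_1,s_2$ are the diagonal entries of $D_S$.

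\medskip
\noindent{\it Proof of Theorem \ref{thmmain}.}
For $\gamma\leq4$, a combination of the $b^{\gamma-2j}\alpha^j$ is determined by its coefficient $a_0$ and its values at $b=0$ and $b=1$. Indeed, the value at $b=0$ gives $a_{\gamma/2}$ when $\gamma$ is even. At most one coefficient then remains, and the value at $b=1$ gives it.

By Proposition \ref{propcount}, Lemma \ref{lemshape} and (\ref{eqsums}), these three data agree for $k_{\bla}$ and for $\sum_MW_M$. Hence
\begin{align}
\label{eqW}
k_{\bla}(\alpha)=\sum_MW_M.
\end{align}
Substituting (\ref{eqsums}) gives the stated formulas, and the coefficients are non-negative integers because those of each $W_M$ are.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thmcor}.}
Substitute $\alpha=1+b$ and write $W_M=b^{e_1}+\cdots+b^{e_{\nu(M)}}$ with $e_1\leq e_2\leq\cdots$. List the sets $S_1,\ldots,S_{\nu(M)}$ satisfying (\ref{eqface}) by increasing size, and lexicographically within each size. Define
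$$\eta\big(\Phi^{-1}(M,S_i)\big)=e_i.$$
Equation (\ref{eqW}) gives the required sum.

The constant term of $W_M$ is $\eps(M)$. So $e_i=0$ exactly when $i=1$ and $\eps(M)=1$, that is, exactly when $S_i$ is empty. By Proposition \ref{propbij}, this is the case precisely for the orientable cacti.\hfill$\square$

\begin{exm}
Take $n=4$ and $\bla=((3,1),(3,1),(3,1))$, so that $\gamma=3$. Among the $8^3$ triples of $3$-cycles, the $4\cdot2^3$ triples with a common fixed point are the only intransitive ones. Hence $N_{\bla}=480/3!=80$. The zonal polynomials of degree $4$ give $K_{\bla}=304$, and so
$$k_{\bla}(1+b)=80\,b^3+112\,b(1+b).$$
\end{exm}

\subsection{Where the method stops}

For $\gamma=5$ the three data no longer determine $k_{\bla}$: they are unchanged by adding a multiple of $b\alpha(2b^2-\alpha)$.

For $\gamma=6$ there is a second obstacle, since no positive polynomials $W_M$ with the properties above exist. Take $r=2$, and let $M$ consist of two vertices joined by seven edges, with the same cyclic order at both vertices. All off-diagonal entries of $A_M$ equal $1$. If $|S|\geq2$, then $A_M+D_S$ has two equal rows, while it is invertible for $|S|\leq1$. Thus $\eps(M)=1$ and $\nu(M)=7$.

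On the other hand, a non-negative combination $b^6+\cdots+\alpha^3$ has value at least $9$ at $b=1$. A proof of positivity in $b$ and $\alpha$ for higher genus must therefore allow compensation between different $M$.

\end{document}
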